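\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newdefinition{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\STI}{\mathrm{TI}_{*}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\reach}{\operatorname{Reach}}
\newcommand{\eps}{\varepsilon}
\newcommand{\task}[1]{\langle #1\rangle}
\newcommand{\by}[1]{\xrightarrow{#1}}

\begin{document}
\title{Optimal Bounds for Reachability in Trace-Pushdown Systems}
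\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A trace-pushdown system keeps a Mazurkiewicz trace on its pushdown.
  K\"ocher and Kuske showed that its reachability relation is
  lc-rational, that backwards reachability preserves recognizability,
  and that forwards reachability preserves rationality. For a system of
  size $n$ over a dependence alphabet of twin index $k$, their
  constructions take time $n^{\poly(k)}$. We improve these constructions
  and prove matching lower bounds. For backwards reachability, the
  dependence alphabet contributes a single factor, namely its set twin
  index, and does not enter the exponent. For the reachability relation,
  and hence for forwards reachability, we obtain a transducer with
  $2^{O(k)}n^{2\beta+3}$ states, where $\beta\le\log_2k$ is a new
  parameter of the dependence alphabet. The exponent $2\beta+3$ is best
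  possible for every value $\beta\ge1$. The reachability problem is
  NP-complete and fixed-parameter tractable in $k$.

  We also settle two questions left open by K\"ocher and Kuske:
  recurrent reachability is decidable, and alternating reachability is
  undecidable.
\end{abstract}
\begin{keyword}
  Reachability \sep Pushdown System \sep Mazurkiewicz Trace \sep
  State Complexity \sep Parameterized Complexity
\end{keyword}

\maketitle

\section{Introduction}

The analysis of recursive programs by means of pushdown systems rests on
the fact that their reachability relation has a simple description.
Caucal \cite{Cau92} showed that this relation is rational. Hence a
regular set of configurations stays regular under forwards and under
backwards reachability. Saturation procedures like those of Bouajjani et
al.\ \cite{BouEM97} and Finkel et al.\ \cite{FinWW97} compute the
resulting automata in polynomial time.

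If some of the pushdown letters commute, then the pushdown holds a
Mazurkiewicz trace, and reachability becomes undecidable in general.
Zetzsche \cite{Zet21} studied, in the framework of valence automata,
which commutation relations keep it decidable. K\"ocher and Kuske
restricted the transitions instead. They first treated cooperating
multi-pushdown systems \cite{KoeK23,KoeK25} and then the larger class of
trace-pushdown systems \cite{KoeK26}. They prove that the reachability
relation of a trace-pushdown system $\fP$ is lc-rational, and they infer
that backwards reachability preserves recognizability and forwards
reachability preserves rationality. These constructions take time
$\|\fP\|^{\poly(\TI)}$, where $\TI$ is the twin index of the dependence
alphabet. The twin index enters the exponent because a run is cut into
up to $2\,\TI+1$ phases and one transducer per phase is composed. Kuske's
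later work on first-order theories \cite{Kus26} follows the same
decomposition.

In this paper, we ask what the dependence alphabet really costs. The
answer differs for the two directions of reachability. Let $Q$ be the set
of states of $\fP$, and let the given set of configurations be described
by an NFA with set of states $S$. Our main result
(Theorem~\ref{thm:main}) and the lower bounds of Section~\ref{sec:lower}
say the following.
\begin{enumerate}[label=(\arabic*)]
\item For backwards reachability, a closed NFA with
  $|Q|\cdot|S|\cdot\STI$ states suffices, where $\STI\le2^{\TI}$ is the
  set twin index. It can be computed in time $\STI$ times a fixed
  polynomial. At least $|Q|\cdot|S|\cdot(\STI-2)$ states can be
  necessary.
\item For forwards reachability, an NFA with
  $2^{O(\TI)}\cdot|S|\cdot|Q|^{\beta+2}\cdot\|\fP\|^{\beta+1}$ states
  suffices, where $\beta\le\log_2\TI$ is the \emph{fork height} of the
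  dependence alphabet. The resulting exponent $2\beta+3$ of $\|\fP\|$ is
  best possible for each value $\beta\ge1$. For systems with a bounded
  number of states, the optimal exponent is $\beta+1$ for every
  dependence alphabet, provided twins may be added to it.
\end{enumerate}
The bounds in (2), without the factor $|S|$, also hold for a left-closed
transducer describing the whole reachability relation
(Theorem~\ref{thm:transducer}). So the exponent $\poly(\TI)$ from
\cite{KoeK26} becomes a constant in (1), and it becomes
$2\log_2\TI+3$ in (2), which is optimal up to an additive constant.

Our proofs use neither phases nor saturation. Instead, we show that
\begin{enumerate}[label=(\roman*)]
\item runs can be performed on words by rewriting letters in place, and
  the resulting relation is described by a context-free grammar
  (Proposition~\ref{prop:grammar}),
\item the two factors produced by a branching rule of this grammar
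  commute, so that they can be generated in either order, and
\item a derivation tree of Strahler number $h$ forces a fork of height
  $h$ in the dependence alphabet (Lemma~\ref{lem:generator}).
\end{enumerate}
Statement (1) follows from (i). For (2), we always generate the factor of
smaller Strahler number first. This evaluation order is classical, and we
use it as Esparza et al.\ \cite{EspGKL11} do in their proof of Parikh's
theorem. The reordering of independent steps by the diamond property is
taken from \cite{KoeK26}.

As a consequence of (1), one can decide in time $\STI\cdot\poly$ whether
a recognizable set is reachable from a rational one. This problem is
NP-complete, and the linear dependence on $\STI$ is optimal under the
strong exponential time hypothesis (Theorem~\ref{thm:decision}). Finally,
the conclusion of \cite{KoeK26} asks whether recurrent and alternating
reachability are decidable. We show that the former is
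(Theorem~\ref{thm:recurrent}) and the latter is not
(Proposition~\ref{prop:alternating}).

\section{Preliminaries}

We follow the notation of \cite{KoeK26}. Running times refer to a random
access machine, and the polynomials hidden in $\poly$ never depend on the
dependence alphabet.

\subparagraph{Trace Theory} A \emph{dependence alphabet} $\cD=(A,D)$
consists of a finite nonempty set $A$ and a reflexive and symmetric
relation $D$ on it. Letters related by $D$ are \emph{dependent}, all other
pairs are \emph{independent}, and a \emph{clique} is a set of mutually
dependent letters. For a letter, a word, or a set of letters $u$, let
$D(u)$ be the set of letters that depend on some letter of $u$. We write
$u\parallel v$ if no letter of $v$ belongs to $D(u)$. Let $\sim$ be the
congruence on $A^*$ generated by $ab\sim ba$ for $a\parallel b$. Its
classes $[u]$ are the \emph{traces}. We use the following standard facts
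\cite{DieR95}. The monoid of traces is cancellative. Equivalent words have
the same projection to any clique. Finally, $[u]=[a]\cdot t$ holds for a
letter $a$ iff $u=xay$ for some words with $x\parallel a$ and $t=[xy]$.

Letters $a$ and $b$ are \emph{twins} if $D(a)=D(b)$. The \emph{twin
index} $\TI$ is the number of twin classes, and the \emph{independence
number} $\alpha\le\TI$ is the largest number of mutually independent
letters. The \emph{set twin index} $\STI$ is the size of the family
\[
  \cZ=\{A\setminus D(B)\mid B\subseteq A\}\,.
\]
Its members are unions of twin classes, so $\STI\le2^{\TI}$. The family
$\cZ$ is the closure of $\{A\}$ under the maps
$Z\mapsto Z\setminus D(c)$ for $c\in A$. Hence it can be listed in time
$\STI\cdot\poly(|A|)$.

\subparagraph{Forks} We view the set $\{0,1\}^{\le h}$ as the complete
binary tree of height $h$, with $x0$ the left and $x1$ the right child of
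$x$.

\begin{definition}
  A \emph{fork of height $h$} is a mapping
  $\lambda\colon\{0,1\}^{\le h}\to A$ such that, for all nodes $x$ with
  $|x|<h$,
  \begin{enumerate}[label=(F\arabic*)]
  \item $D(\lambda(x0))\cup D(\lambda(x1))\subseteq D(\lambda(x))$ and
  \item $\lambda(x0y)\parallel\lambda(x1)$ for all leaves $x0y$.
  \end{enumerate}
  The \emph{fork height} $\beta$ of $\cD$ is the largest height of a
  fork.
\end{definition}

By (F1) and (F2), the label of a leaf $x0y$ is independent of the labels
of all nodes $x1z$. In particular, the leaf labels are mutually
independent, and therefore
\[
  2^\beta\le\alpha\le\TI\,.
\]
All leaf labels belong to $D(\lambda(\eps))$. Hence $\beta=0$ whenever $D$
is transitive, i.e., for any direct product of free monoids.

The fork height can be computed in time $\STI\cdot\poly(|A|)$. To see
this, say that $(a,Z)\in A\times\cZ$ \emph{admits} $h$ if some fork of
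height $h$ satisfies $D(\lambda(\eps))\subseteq D(a)$ and has its leaf
labels in $Z$. The case $h=0$ is checked directly. Further, $(a,Z)$
admits $h+1$ iff there is a letter $c$ with $D(c)\subseteq D(a)$ such that
$(a,Z\setminus D(c))$ and $(c,Z)$ both admit $h$.

A \emph{twin extension} of $\cD$ is obtained by adding new twins of
existing letters. This changes none of $\TI$, $\STI$, $\alpha$, and
$\beta$.

\subparagraph{Automata and Transducers} An NFA $\fB=(S,A,I,\delta,F)$ has
size $\|\fB\|=|S|+|A|$ and \emph{represents} the trace language
$[L(\fB)]=\{[u]\mid u\in L(\fB)\}$. It is \emph{closed} if $L(\fB)$ is a
union of $\sim$-classes. The trace languages represented by NFAs are the
\emph{rational} ones, and those represented by closed NFAs are the
\emph{recognizable} ones.

A \emph{transducer} $\fT$ is a finite automaton with labels of the form
$(a,\eps)$, $(\eps,a)$, and $(\eps,\eps)$. It accepts a word relation
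$R(\fT)$, and we set $[R(\fT)]=\{([u],[v])\mid(u,v)\in R(\fT)\}$. The
transducer is \emph{left-closed} if, whenever $u\sim u'$ and
$(u',v')\in R(\fT)$, there is $v\sim v'$ with $(u,v)\in R(\fT)$. In that
case, the relation $[R(\fT)]$ is called \emph{lc-rational}
\cite{Kus23,KoeK26}.

\section{Trace-Pushdown Systems and Problem Statement}

\begin{definition}[\cite{KoeK26}]
  A \emph{trace-pushdown system} (\emph{tPDS}) over $\cD$ is a pair
  $\fP=(Q,\Delta)$ of a finite set of states and a finite set of
  transitions $\Delta\subseteq Q\times A\times A^*\times Q$ such that
  \begin{enumerate}[label=(P\arabic*)]
  \item $D(w)\subseteq D(a)$ for all $(p,a,w,q)\in\Delta$, and
  \item if $(p,a,v,q),(q,b,w,r)\in\Delta$ and $a\parallel b$, then
    $(p,b,w,q'),(q',a,v,r)\in\Delta$ for some $q'\in Q$.
  \end{enumerate}
  Its size is $\|\fP\|=|Q|+|A|+k\cdot|\Delta|$, where $k-1$ is the length
  of the longest word in a transition.
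\end{definition}

A \emph{configuration} consists of a state and a trace. A transition
$(p,a,w,q)$ gives the steps $(p,[a]\cdot t)\vdash(q,[w]\cdot t)$ for all
traces $t$. For sets of configurations, $C\vdash^*C'$ means that some
member of $C'$ can be reached from some member of $C$. We set
\[
  \reach_{p,q}(\fP)=\{(s,t)\mid(p,s)\vdash^*(q,t)\}\,.
\]

The following is the result that we improve. We do not use it in our
proofs.

\begin{theorem}[K\"ocher and Kuske {\cite[Thms.~5.1 and 6.1]{KoeK26}}]
  A left-closed transducer for $\reach_{p,q}(\fP)$ can be computed in time
  $\|\fP\|^{\poly(\TI)}$. In time polynomial in
  $\|\fP\|^{\poly(\TI)}+\|\fB\|$, one can compute an NFA for the traces
  that are forwards reachable in state $q$ from $\{p\}\times[L(\fB)]$. If
  $\fB$ is closed, the same holds for a closed NFA and backwards
  reachability.
\end{theorem}

We also study two decision problems. Their input consists of $\cD$,
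$\fP$, states $p$ and $q$, an NFA $\fC$, and an NFA $\fB$ that is promised
to be closed. The \emph{reachability problem} asks whether
$\{p\}\times[L(\fC)]\vdash^*\{q\}\times[L(\fB)]$. The \emph{recurrent
reachability problem} asks whether some infinite run from
$\{p\}\times[L(\fC)]$ visits $\{q\}\times[L(\fB)]$ infinitely often.

\section{A Grammar for the Runs of a tPDS}

Fix a tPDS $\fP=(Q,\Delta)$ over $\cD$. In this section, we transfer its
runs from traces to words and describe them by a context-free grammar.

\subsection{Rewriting in place}

An \emph{action} is a pair $(a,w)$ that occurs in some transition; it
\emph{reads} $a$ and \emph{writes} $w$. It applies to the words $xay$ with
$x\parallel a$, and it transforms such a word into $xwy$. For a sequence
$\xi$ of actions, $u\by{\xi}v$ means that $\xi$ transforms the word $u$
into $v$. Likewise, $p\by{\xi}q$ means that $\xi$ labels a path of
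transitions from the state $p$ to the state $q$. We write
$(p,u)\Rightarrow^n(q,v)$ if both hold for some $\xi$ of length $n$.

\begin{lemma}\label{lem:basic}
  \begin{enumerate}[label=(\roman*)]
  \item The action $(a,w)$ applies to $u$ iff $[u]=[a]\cdot t$ for some
    trace $t$, and then its result induces $[w]\cdot t$. Hence, for
    every word $u$, the runs of $\fP$ from $(p,[u])$ are precisely the
    images of the $\Rightarrow$-runs from $(p,u)$.
  \item Let $u\by{\xi}v$. Then $D(v)\subseteq D(u)$, and
    $D(a)\subseteq D(u)$ for all letters $a$ read by $\xi$. Moreover,
    $xuy\by{\xi}xvy$ whenever $x\parallel u$.
  \item The relations $p\by{\xi}q$ and $u\by{\xi}v$ are preserved if two
    adjacent actions in $\xi$ that read independent letters are swapped.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By (P1), $x\parallel a$ implies $x\parallel w$ and so $xwy\sim wxy$.
  This gives (i). Again by (P1), no action enlarges the set $D(u)$, which
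  gives (ii). For states, (iii) is (P2). For words, let $(a,w)$ and
  $(b,w')$ be the two actions. From $a\parallel b$ and (P1), we get
  $aw\parallel bw'$. So the two actions replace two distinct positions of
  the original word, and neither replacement affects whether the other
  one is possible.
\end{proof}

The next lemma separates the last letter of a word from the rest. Either
this letter is never read, or all work on the letters above it can be
done before it is read.

\begin{lemma}\label{lem:split}
  Let $u,v\in A^*$ and $c\in A$. Then $(p,uc)\Rightarrow^n(q,v)$ if, and
  only if, one of the following holds.
  \begin{enumerate}[label=(\alph*)]
  \item $v=v_1c$ and $(p,u)\Rightarrow^n(q,v_1)$.
  \item $v=v_1v_2$ with $v_1\parallel c$, and there is
    $(r,c,w,r')\in\Delta$ such that $(p,u)\Rightarrow^{n_1}(r,v_1)$,
    $(r',w)\Rightarrow^{n_2}(q,v_2)$, and $n=n_1+1+n_2$.
  \end{enumerate}
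\end{lemma}

\begin{proof}
  Both conditions are sufficient by Lemma~\ref{lem:basic}(ii); in (b),
  note that $v_1\parallel w$.

  We show the converse by induction on $n$. For $n=0$, (a) holds. Now
  suppose that (a) or (b) holds and that a further step
  $(q,v)\Rightarrow(q',v')$ uses an action $\sigma$ reading the letter
  $b$.

  Assume (a). If the replaced position lies in $v_1$, then (a) holds
  again. Otherwise, it is the last position. Then $v_1\parallel c$, and we
  obtain (b) with $n_2=0$.

  Assume (b). If the replaced position lies in $v_2$, we append the step
  to the run from $(r',w)$. Otherwise, $v_1\by{\sigma}v_1'$ and
  $v'=v_1'v_2$. Then $b\parallel c$, and $v_1'\parallel c$ by (P1). Let
  $\xi$ be the sequence of actions of the run from $(r',w)$. Every letter
  $a$ read by $(c,w)\,\xi$ satisfies $D(a)\subseteq D(c)$ and is therefore
  independent of $b$. By Lemma~\ref{lem:basic}(iii), the path
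  $r\by{(c,w)\,\xi\,\sigma}q'$ yields a path
  \[
    r\by{\sigma}\tilde r\by{(c,w)}\tilde r'\by{\xi}q'\,.
  \]
  Thus $(p,u)\Rightarrow^{n_1+1}(\tilde r,v_1')$ and
  $(\tilde r',w)\Rightarrow^{n_2}(q',v_2)$, so (b) holds again.
\end{proof}

\subsection{The grammar}

A \emph{task} is a tuple $\tau=\task{p,u,q,Z}$ with $p,q\in Q$,
$u\in A^*$, and $Z\subseteq A$. Its language is
\[
  L(\tau)=\{v\in Z^*\mid(p,u)\Rightarrow^*(q,v)\}\,.
\]
We use tasks as the nonterminals of the following rules:
\begin{align*}
  \task{p,\eps,p,Z}&\to\eps\,,\tag{G1}\\
  \task{p,uc,q,Z}&\to\task{p,u,q,Z}\,c&&\text{if }c\in Z\,,\tag{G2}\\
  \task{p,uc,q,Z}&\to\task{p,u,r,Z\setminus D(c)}\,\task{r',w,q,Z}
  &&\text{if }(r,c,w,r')\in\Delta\,.\tag{G3}
\end{align*}

\begin{proposition}\label{prop:grammar}
  The words derivable from a task $\tau$ are those of $L(\tau)$. This
  remains true if the last task in (G3) is replaced by
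  $\task{r',w,q,Z\cap D(c)}$.
\end{proposition}

\begin{proof}
  The rules (G2) and (G3) are the cases (a) and (b) of
  Lemma~\ref{lem:split}. So derivable words belong to $L(\tau)$. The
  converse follows by induction on the pair (length of the run, $|u|$),
  ordered lexicographically. For the variant, note that all words
  reachable from $w$ belong to $D(c)^*$ by Lemma~\ref{lem:basic}(ii).
\end{proof}

A task $\task{p,u,q,Z}$ is \emph{proper} if there is a transition
$(r,c,w,p)$ such that $u$ is a prefix of $w$. There are at most $\|\fP\|$
such pairs $(p,u)$, and the rules lead from proper tasks to proper tasks.

\begin{lemma}\label{lem:summaries}
  Let $\fB$ be an NFA. In time $\STI\cdot\poly(\|\fP\|+\|\fB\|)$, one can
  compute all triples $(s,\tau,s')$ such that $\tau$ is a proper task with
  its set in $\cZ$ and some word from $L(\tau)$ labels a path from $s$ to
  $s'$ in $\fB$.

  Moreover, whether $\eps\in L(\tau)$ holds for a proper task $\tau$ can
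  be decided in time $\poly(\|\fP\|)$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:grammar}, the triples in question are the
  productive nonterminals in the usual product of the grammar with $\fB$.
  In each rule, the set on the left-hand side and the letter $c$ determine
  the sets on the right-hand side. So this product has size
  $\STI\cdot\poly(\|\fP\|+\|\fB\|)$, and its productive nonterminals can
  be found in linear time. Finally, $\eps\in L(\task{p,u,q,Z})$ iff
  $\task{p,u,q,\emptyset}$ is productive, and derivations from this task
  use no set other than $\emptyset$.
\end{proof}

\section{The Reachability Relation of tPDS has a Small Transducer}

Throughout, we set
\[
  N=2^{\TI+2}\cdot|Q|\cdot\bigl(2\,\TI\cdot|Q|\cdot\|\fP\|\bigr)^{\beta+1}\,.
\]
Since $\beta\le\log_2\TI$, we have
$N\le2^{O(\TI)}\,|Q|^{\beta+2}\,\|\fP\|^{\beta+1}
\le2^{O(\TI)}\,\|\fP\|^{2\beta+3}$.

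\begin{theorem}\label{thm:transducer}
  Let $\fP=(Q,\Delta)$ be a tPDS over $\cD$ and $p,q\in Q$. Then
  $\reach_{p,q}(\fP)$ is described by a left-closed transducer with at
  most $N$ states.

  More precisely, one can compute in time $\poly(N)$ a transducer $\fT$
  with at most $N$ states such that, for all $u\in A^*$,
  \begin{equation}\label{eq:transducer}
    \{[v]\mid(u,v)\in R(\fT)\}=\{t\mid(p,[u])\vdash^*(q,t)\}\,.
  \end{equation}
\end{theorem}

The right-hand side of \eqref{eq:transducer} depends only on $[u]$. So
\eqref{eq:transducer} implies that $\fT$ is left-closed and that
$[R(\fT)]=\reach_{p,q}(\fP)$.

To prove the theorem, we first show that a stack of at most $\beta+1$
tasks suffices to generate, up to $\sim$, everything that can come out of
a single letter. We then keep this stack in the state of the transducer.
In this section, (G3) always means the variant with $Z\cap D(c)$.

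\subsection{Generating traces with a bounded stack}

The \emph{generator} holds a stack of proper tasks and writes its output
from right to left. With $\tau$ on top of the stack, it has the following
moves.
\begin{enumerate}[label=(M\arabic*)]
\item If $\eps\in L(\tau)$, remove $\tau$.
\item For a rule $\tau\to\tau_1c$, replace $\tau$ by $\tau_1$ and output
  $c$.
\item For a rule $\tau\to\tau_1\tau_2$, replace $\tau$ by the two tasks
  $\tau_1$ and $\tau_2$, in either order. If the language of one of them
  contains $\eps$, that task may be omitted.
\end{enumerate}
The generator \emph{clears} $\tau$ if it starts with $\tau$ alone and ends
with the empty stack.

\begin{lemma}\label{lem:generator}
  Let $\tau$ be a proper task.
  \begin{enumerate}[label=(\roman*)]
  \item If the generator clears $\tau$ with output $v$, then
    $[v]\in[L(\tau)]$.
  \item For each $v\in L(\tau)$, the generator can clear $\tau$ with an
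    output equivalent to $v$, never holding more than $\beta+1$ tasks.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Consider a rule $\tau\to\tau_1\tau_2$ for the letter $c$, and words
  $v_i\in L(\tau_i)$. Then $v_1\parallel c$ and $D(v_2)\subseteq D(c)$, so
  $v_1v_2\sim v_2v_1$. Hence the order chosen in (M3) does not affect the
  trace that is produced, and (i) follows by induction on the number of
  moves.

  For $v=\eps$, (ii) holds by (M1). Otherwise, it follows from the next
  claim. The claim applies since the word in a proper task satisfies
  $D(u)\subseteq D(a)$ for some letter $a$ by (P1).

  \begin{claim*}
    Let $\tau=\task{p,u,q,Z}$ be proper, $D(u)\subseteq D(a)$, and
    $\eps\neq v\in L(\tau)$. Then there is $h\ge0$ such that
    \begin{itemize}
    \item the generator can clear $\tau$ with an output equivalent to
      $v$, holding at most $h+1$ tasks, and
    \item there is a fork $\lambda$ of height $h$ with
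      $D(\lambda(\eps))\subseteq D(a)$ whose leaf labels occur in $v$.
    \end{itemize}
  \end{claim*}

  We use induction on a derivation of $v$. Let $c$ be the last letter of
  $u$; then $D(c)\subseteq D(a)$.

  Suppose the first rule is $\tau\to\tau_1c$, so that $v=v_1c$. If
  $v_1=\eps$, take $h=0$ and $\lambda(\eps)=c$, and use (M2) and (M1).
  Otherwise, use (M2) and the induction hypothesis for $v_1$.

  Suppose the first rule is $\tau\to\tau_1\tau_2$, so that $v=v_1v_2$. If
  one of the $v_i$ is empty, omit its task and apply the induction
  hypothesis to the other. Otherwise, we apply it to $v_1$ with the letter
  $a$ and to $v_2$ with the letter $c$. This gives forks $\lambda_1$ and
  $\lambda_2$ of heights $h_1$ and $h_2$.

  If $h_1\neq h_2$, let $h$ be the larger height and keep the corresponding
  fork. The generator puts the task of smaller height on top. It then holds
  at most $\max\{\min(h_1,h_2)+2,\,h+1\}=h+1$ tasks.

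  If $h_1=h_2$, let $h=h_1+1$. Then $h+1$ tasks suffice in either order.
  Let $\lambda$ have root label $a$, left subtree $\lambda_1$, and right
  subtree $\lambda_2$. Condition (F1) is clear. The leaf labels of
  $\lambda_1$ occur in $v_1$ and therefore lie outside of
  $D(c)\supseteq D(\lambda_2(\eps))$. So (F2) holds as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transducer}}

We describe a transducer that processes its input and its output from
right to left. Reversing all transitions and exchanging initial and final
states then gives $\fT$.

The states are the triples $(r,Z,\pi)$, where $r\in Q$, $Z\subseteq A$,
and $\pi$ is a stack of at most $\beta+1$ proper tasks. The initial state
is $(q,A,\eps)$, and the states $(p,Z,\eps)$ are final. If $\pi$ is
nonempty, the transducer performs those moves of the generator that
respect the bound $\beta+1$, and it reads no input. From $(r,Z,\eps)$, it
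has the following transitions.
\begin{enumerate}[label=(T\arabic*)]
\item For $c\in Z$, it reads $c$, outputs $c$, and returns to
  $(r,Z,\eps)$. This uses one auxiliary state for each triple $(r,Z,c)$.
\item For $(r_0,c,w,r')\in\Delta$, it reads $c$ and moves to
  $\bigl(r_0,\,Z\setminus D(c),\,\task{r',w,r,Z\cap D(c)}\bigr)$.
\end{enumerate}
Consider the paths with input $u$ from $(r,Z,\eps)$ to a final state.
Their outputs induce exactly the traces in $[L(\task{p,u,r,Z})]$. This
follows by induction on $|u|$: the case $u=\eps$ is (G1), (T1) is (G2),
and by Lemma~\ref{lem:generator}, (T2) followed by clearing the new task
is (G3). For $(r,Z)=(q,A)$, Lemma~\ref{lem:basic}(i) now yields
\eqref{eq:transducer}.

We keep only the states that can be reached from the initial one, and it
remains to count them. Let $(r,Z_0,\pi)$ be such a state, and let
$Z_1,\dots,Z_j$ be the sets in the tasks of $\pi$, from bottom to top. All
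these sets are unions of twin classes. A move that enlarges the stack
divides the last set $Z$ into $Z\setminus D(c)$ and $Z\cap D(c)$. Any
other move keeps, shrinks, or removes the last set. Hence, for each $i<j$,
there is a set $X_i$ of the form $D(c)$ or $A\setminus D(c)$ that contains
$Z_i$ and is disjoint from $Z_{i+1},\dots,Z_j$. So $Z_0,\dots,Z_j$ are
determined by their union together with $X_0,\dots,X_{j-1}$, which leaves
at most $2^{\TI}(2\,\TI)^j$ possibilities.

Apart from its set, a proper task can be chosen in at most
$|Q|\cdot\|\fP\|$ ways. So there are at most
$2^{\TI}|Q|\,(2\,\TI\cdot|Q|\cdot\|\fP\|)^j$ states with $j$ tasks.
Summing over $j\le\beta+1$ gives at most $N/2$ states, and there are at
most $2^{\TI}|Q|\,|A|\le N/4$ auxiliary states. The number $\beta$ can be
computed in time $\poly(N)$, and so can the successors of each state by
Lemma~\ref{lem:summaries}.\qed

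\section{Closure Properties of the Reachability Sets of tPDS}

For forwards reachability, we use the transducer just constructed. For
backwards reachability, we can do much better by working with the grammar
directly. In the following proposition, $\fB$ need not be closed; this
will matter in Section~\ref{sec:recurrent}.

\begin{proposition}\label{prop:backwards}
  Let $\fB=(S,A,I,\delta,F)$ be an NFA and $p,q\in Q$. In time
  $\STI\cdot\poly(\|\fP\|+\|\fB\|)$, one can compute an NFA $\fA$ with
  $|Q|\cdot|S|\cdot\STI$ states such that
  \[
    L(\fA)=\{u\mid(p,u)\Rightarrow^*(q,v)\text{ for some }v\in L(\fB)\}\,.
  \]
\end{proposition}

\begin{proof}
  The set of states is $Q\times S\times\cZ$. The states in
  $\{p\}\times I\times\cZ$ are initial and those in
  $\{q\}\times F\times\{A\}$ are final. For $c\in A$ and $Z\in\cZ$, there
  are the transitions
  \begin{itemize}
  \item $(r,s,Z)\by{c}(r,s',Z)$ if $c\in Z$ and $(s,c,s')\in\delta$, and
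  \item $(r,s,Z\setminus D(c))\by{c}(r'',s',Z)$ if there is
    $(r,c,w,r')\in\Delta$ such that some word from
    $L(\task{r',w,r'',Z})$ labels a path from $s$ to $s'$.
  \end{itemize}
  They can be computed in the given time by Lemma~\ref{lem:summaries}. The
  two types of transitions mirror (G2) and (G3). Hence, by induction on
  $|u|$, the word $u$ leads from an initial state to $(r,s,Z)$ iff some
  word from $L(\task{p,u,r,Z})$ leads from $I$ to $s$ in $\fB$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $\fP=(Q,\Delta)$ be a tPDS over $\cD$, let $p,q\in Q$, and let $\fB$
  be an NFA with set of states $S$.
  \begin{enumerate}[label=(\arabic*)]
  \item If $\fB$ is closed, then one can compute a closed NFA with
    $|Q|\cdot|S|\cdot\STI$ states that represents
    \[
      \{t\mid(p,t)\vdash^*\{q\}\times[L(\fB)]\}\,.
    \]
    This takes time $\STI\cdot\poly(\|\fP\|+\|\fB\|)$.
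  \item One can compute an NFA with at most $|S|\cdot N$ states that
    represents
    \[
      \{t\mid\{p\}\times[L(\fB)]\vdash^*(q,t)\}\,.
    \]
    This takes time $\poly(|S|\cdot N)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) By Lemma~\ref{lem:basic}(i) and since $\fB$ is closed, the NFA $\fA$
  from Proposition~\ref{prop:backwards} accepts $u$ iff
  $(p,[u])\vdash^*\{q\}\times[L(\fB)]$. In particular, $\fA$ is closed.

  (2) Run $\fB$ on the input of the transducer from
  Theorem~\ref{thm:transducer} and keep the output as the label. Removing
  $\eps$-transitions needs no new states. By \eqref{eq:transducer}, the
  resulting NFA is as required.
\end{proof}

Although $\cZ$ can be exponentially large, a single run uses only few of
its members.

\begin{lemma}\label{lem:chain}
  The sets that occur in a derivation tree of the rules (G1)--(G3) form a
  chain under inclusion. Hence there are at most $|A|+1$ of them.
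\end{lemma}

\begin{proof}
  We show by induction that the sets in a tree with root $\task{p,u,q,Z}$
  form a chain between $Z\setminus D(u)$ and $Z$. Only (G3) needs an
  argument. There, the sets in the left subtree are contained in
  $Z\setminus D(c)$. Those in the right subtree contain
  $Z\setminus D(w)\supseteq Z\setminus D(c)$.
\end{proof}

For a family $\cY$ of subsets of $A$, we can \emph{restrict} the
constructions of Lemma~\ref{lem:summaries} and
Proposition~\ref{prop:backwards} to $\cY$, allowing only sets from $\cY$ in
tasks and states. They then take time $\poly(|\cY|+\|\fP\|+\|\fB\|)$ and
produce no wrong triples or words. A triple or word that is witnessed by a
derivation tree with all its sets in $\cY$ is still found.

\begin{theorem}\label{thm:decision}
  The reachability problem can be solved in time $\STI\cdot\poly(n)$,
  where $n$ is the size of the input. It is NP-complete. Under the strong
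  exponential time hypothesis (SETH), it cannot be solved in time
  $\STI^{1-\epsilon}\cdot\poly(n)$ for any $\epsilon>0$.

  Both lower bounds hold for systems with one state and $\alpha\le2$, and
  they also hold for the recurrent reachability problem.
\end{theorem}

\begin{proof}
  We have to test whether $L(\fC)\cap L(\fA)\neq\emptyset$ for the closed
  NFA $\fA$ from Theorem~\ref{thm:main}(1), which gives the time bound. By
  Lemma~\ref{lem:chain}, it suffices to guess a family $\cY$ of at most
  $|A|+1$ sets and to restrict $\fA$ to $\cY$. So the problem is in NP.

  For the lower bounds, we use \textsc{Set Splitting}. Given sets
  $F_1,\dots,F_m\subseteq\{1,\dots,k\}$, it asks for two disjoint sets that
  both meet every $F_\nu$. This problem is NP-complete \cite{GarJ79}. Under
  SETH, it cannot be solved in time $2^{(1-\epsilon)k}\poly(k+m)$ for any
  $\epsilon>0$ \cite{Cyg16}.

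  Let $A$ consist of the cliques $\{x_1,\dots,x_k\}$ and
  $\{c_0,\dots,c_k\}$, and let $x_i$ and $c_j$ be dependent iff $i=j$. Then
  $\alpha\le2$ and $\STI\le2^{k+1}+1$. The system has one state $p$ and the
  transitions $(p,c_0,c_0,p)$ and $(p,c_i,\eps,p)$ for $1\le i\le k$. Let
  $\fC$ accept the words
  \[
    x_{i_1}\cdots x_{i_m}\,c_{j_1}\cdots c_{j_m}\,c_0
    \quad\text{with }i_\nu,j_\nu\in F_\nu\text{ for all }\nu\,,
  \]
  and let $\fB$ accept $\{x_1,\dots,x_k,c_0\}^*$. From such a word, the
  target can be reached iff all letters $c_{j_\nu}$ can be removed. This is
  the case iff $\{i_1,\dots,i_m\}$ and $\{j_1,\dots,j_m\}$ are disjoint.
  The loop on $c_0$ then visits the target infinitely often.
\end{proof}

\section{Lower Bounds on the Number of States}\label{sec:lower}

We now show that neither the factors depending on $\cD$ nor the exponent
in Theorems~\ref{thm:transducer} and~\ref{thm:main} can be avoided. All
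results in this section are unconditional.

\subsection{The factor}

We use fooling sets \cite{Bir92}. Suppose $x_iy_i\in L$ for
$1\le i\le n$ and, for $i\neq j$, at least one of $x_iy_j$ and $x_jy_i$ is
not in $L$. Then every NFA for $L$ has at least $n$ states.

\begin{proposition}\label{prop:factor}
  \begin{enumerate}[label=(\roman*)]
  \item For every $\cD$ and $m_1,m_2\ge1$, there is an instance of
    Theorem~\ref{thm:main}(1) over a twin extension of $\cD$ with
    $|Q|=m_1$ and $|S|=m_2$ that requires $m_1m_2(\STI-2)$ states.
  \item For every $\cD$, there is a one-state tPDS of size $O(|A|)$ over a
    twin extension of $\cD$ for which every left-closed transducer has at
    least $\STI-2$ states.
  \item For every $k\ge1$, there is an instance of
    Theorem~\ref{thm:main}(2) of size $O(k)$ with $\TI=2k+1$ that requires
    $2^k$ states.
  \end{enumerate}
\end{proposition}

\begin{proof}
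  (i) Add a twin $\bar a$ for each $a\in A$. Let $Q=\mathbb Z/m_1\mathbb Z$
  and $p=q=0$, with transitions $(i,\bar a,\eps,i+1)$ for all $i$ and $a$.
  Let $\fB$ accept the words over $A$ whose length is divisible by $m_2$.
  The closed NFA has to accept the following language $L$: the number of
  barred letters is divisible by $m_1$, the number of unbarred letters is
  divisible by $m_2$, and no unbarred letter precedes a barred letter that
  depends on it.

  Let $Z\in\cZ\setminus\{\emptyset,A\}$, $0\le i<m_1$, and $0\le j<m_2$.
  Let $x_{Z,i,j}$ consist of $i$ barred letters followed by a word
  $u\in A^+$ with $A\setminus D(u)=Z$ and $|u|\equiv j\pmod{m_2}$. Let
  $y_{Z,i,j}$ consist of a word with alphabet $\{\bar a\mid a\in Z\}$ whose
  length is congruent to $-i$ modulo $m_1$, followed by $m_2-j$ unbarred
  letters. Then $x_{Z,i,j}\,y_{Z',i',j'}\in L$ iff $i=i'$, $j=j'$, and
  $Z'\subseteq Z$. So these pairs form a fooling set.

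  (ii) Take $m_1=m_2=1$. In a left-closed transducer for
  $\reach_{0,0}(\fP)$, delete the transitions that output a barred letter
  and then forget the output. This yields an automaton for $L$ with the
  same states.

  (iii) Take letters $x_i,y_i,c_i$ for $1\le i\le k$. The $x_i$ and $y_i$
  together form a clique, and $c_i$ depends only on itself and on $x_i$.
  The system has one state and can remove each $c_i$. Let $\fB$ accept
  $\{x_1,\dots,x_k\}^*\{c_1y_1,\dots,c_ky_k\}^*$. The reachable traces
  without letters $c_i$ are those of the form
  $[x_{i_1}\cdots x_{i_m}y_{j_1}\cdots y_{j_n}]$ where no $i_\mu$ equals
  any $j_\nu$. Each of them consists of a single word. For
  $J\subseteq\{1,\dots,k\}$, the pairs
  $(\prod_{i\in J}x_i,\prod_{i\notin J}y_i)$ thus form a fooling set.
\end{proof}

If distinct letters are independent, then $\STI=2^{\TI}$. So (ii) shows
that the base $2$ in the factor $2^{\TI}$ of $N$ is optimal.

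\subsection{The exponent}

\begin{theorem}\label{thm:exponent}
  In each of the following two cases, there are tPDS $\fP_d$ of size
  $\Theta(2^d)$ for $d\ge1$, with a state $p$ and a word $u$ of length at
  most two, such that every NFA representing
  $\{t\mid(p,[u])\vdash^*(p,t)\}$ has at least
  $\|\fP_d\|^{\kappa}/d^{O(1)}$ states.
  \begin{enumerate}[label=(\arabic*)]
  \item $\cD$ is arbitrary, $\fP_d$ is a one-state system over a twin
    extension of $\cD$, and $\kappa=\beta+1$.
  \item $h\ge1$ is arbitrary, all $\fP_d$ are systems over one dependence
    alphabet with $\beta=h$ and $\TI\le2^{h+3}$, and $\kappa=2\beta+3$.
  \end{enumerate}
  The same bounds hold for every transducer $\fT$ with
  $[R(\fT)]=\reach_{p,p}(\fP_d)$. The hidden constants depend on $\cD$ and
  on $h$, respectively.
\end{theorem}

In both cases, the trace $[u]$ will consist of a single word. Fixing the
input of a transducer to $u$ at most triples its number of states, so it
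suffices to consider NFAs.

Both constructions write one word for each leaf of a forest. An NFA may
interleave these words as it likes. But at the moment when it gets close to
completing one of them, it has to remember $\kappa$ vectors of $d$ bits. We
first make this precise.

Take the complete binary tree of height $h$ and attach one further child to
each of its leaves. Let the forest $\cF$ consist of one or two copies of
the resulting tree. So every leaf of $\cF$ has $h+1$ proper ancestors. Let
$\Gamma$ be a finite set. For each leaf $\ell$, each node $x$ on the path
from the root to $\ell$, and each $\gamma\in\Gamma$, there is an
\emph{output letter} $\mathsf o(\ell,x,\gamma)$. Two output letters are
dependent iff they have the same leaf. The projection of a trace to the
output letters with leaf $\ell$ is its \emph{tape} $\ell$. A trace is
\emph{full} if it consists of output letters, exactly $d$ for each pair
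$(\ell,x)$. We write $\mathsf o(x,\gamma)$ for the product of the letters
$\mathsf o(\ell,x,\gamma)$ over all leaves $\ell$ in the subtree of $x$.

Further, let $E$ be a finite set of \emph{registers}, and let each node $x$
have a set $E_x\subseteq E$. Suppose that every \emph{valuation}
$g\colon E\to\{0,1\}^d$ defines symbols $\gamma_{x,j}\in\Gamma$ for all
nodes $x$ and $1\le j\le d$, in such a way that the $j$-th bit of $g(e)$
can be read off from $\gamma_{x,j}$ for all $e\in E_x$. Let $t(g)$ be the
full trace whose tape $\ell$ is the product of the blocks
\[
  \mathsf o(\ell,x,\gamma_{x,d})\cdots\mathsf o(\ell,x,\gamma_{x,1})\,,
\]
where $x$ runs from $\ell$ up to the root. A \emph{link} is a sequence
$x_0,e_1,x_1,\dots,e_n,x_n$ of nodes and registers with
$e_i\in E_{x_{i-1}}\cap E_{x_i}$ for all $i$.

\begin{lemma}\label{lem:cut}
  Suppose that, for each leaf $\ell$, there are $\kappa$ links with
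  pairwise disjoint sets of registers, each leading from a proper ancestor
  of $\ell$ to some leaf. Let $\fC$ be an NFA such that the full traces in
  $[L(\fC)]$ are exactly the traces $t(g)$. Then $\fC$ has at least
  $2^{\kappa d}/((h+1)d+1)^{2^{h+1}}$ states.
\end{lemma}

\begin{proof}
  For each valuation $g$, fix a word $y_g\in L(\fC)$ with $[y_g]=t(g)$ and
  an accepting path for it. Write $y_g=y_g'y_g''$, where $y_g''$ is the
  shortest suffix that contains $(h+1)d$ letters of one tape, say $\ell$.
  The \emph{type} of $g$ consists of the state reached after $y_g'$ and, for
  each tape, the number of its letters in $y_g''$. There are at most
  $((h+1)d+1)^{2^{h+1}}$ types for each state.

  Fix a type. It determines $\ell$ and, for each position on each tape,
  whether this position lies in the prefix or in the suffix. On tape
  $\ell$, the blocks of all proper ancestors of $\ell$ lie in the suffix.
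  On every tape, the block of the leaf lies in the prefix. Call $(e,j)$
  \emph{shared} if there are a position in the prefix and a position in the
  suffix, each holding the $j$-th symbol of some node $x$ with $e\in E_x$.

  Consider one of the $\kappa$ links for $\ell$ and an index $j$. For each
  node of the link, choose a position holding its $j$-th symbol. We can
  choose the first of these positions in the suffix and the last one in the
  prefix. Then two consecutive positions lie on different sides, so $(e,j)$
  is shared for some register $e$ of the link. Altogether, at least
  $\kappa d$ pairs are shared.

  Let $f$ and $g$ both have the fixed type. Then $y_f'y_g''$ is accepted
  and induces a full trace, which therefore equals $t(g')$ for some
  valuation $g'$. At the positions of the prefix, $t(g')$ agrees with
  $t(f)$, and at those of the suffix it agrees with $t(g)$. Hence $f$, $g'$,
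  and $g$ agree on all shared bits. So at most a fraction $2^{-\kappa d}$
  of all valuations has any given type, and there are at least
  $2^{\kappa d}$ types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(1)]
  Let $\lambda$ be a fork of height $h=\beta$, and let $\cF$ consist of one
  tree. Extend $\lambda$ to $\cF$ by giving each new leaf the label of its
  parent. Let $\Gamma=\{0,1\}^2$. We add the output letters
  $\mathsf o(\ell,x,\gamma)$ as twins of $\lambda(\ell)$, and letters
  $\mathsf n_{x,z}$ for $z\in\{0,1\}^d$ as twins of $\lambda(x)$. The system
  has one state and the actions
  \begin{align*}
    \mathsf n_{x,bz}&\mapsto\mathsf n_{x,zb'}\,\mathsf o(x,(b,b'))
    &&\text{for }b,b'\in\{0,1\},\ z\in\{0,1\}^{d-1}\,,\\
    \mathsf n_{x,z}&\mapsto\mathsf n_{y_1,z}\cdots\mathsf n_{y_k,z}
    &&\text{for }z\in\{0,1\}^d\,,
  \end{align*}
  where $y_1,\dots,y_k$ with $k\le2$ are the children of $x$ from left to
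  right. Condition (P1) follows from (F1), and (P2) is trivial. The size is
  $\Theta(2^d)$. Let $u=\mathsf n_{\eps,0^d}$.

  The registers are the nodes, and $E_x$ consists of $x$ and its parent
  $x'$. We set $\gamma_{x,j}=(g(x')_j,g(x)_j)$, where $g(x')$ means $0^d$
  if $x$ is the root.

  A run that ends in a full trace uses, at each node $x$, exactly $d$
  actions of the first kind and then one of the second kind. Let $g(x)$ be
  the vector in this last action. Then the resulting trace is $t(g)$.
  Conversely, each $t(g)$ is reached by treating the nodes in depth-first
  order. Indeed, when a letter $\mathsf n_{x,z}$ is to be replaced, all
  letters before it are output letters of leaves to the left of the subtree
  of $x$. By (F1) and (F2), these are independent of $\lambda(x)$.

  Now let $\ell$ be a leaf. One link leads from its parent to $\ell$. For
  each of the $h$ ancestors $x$ of $\ell$ with two children, another link
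  descends from $x$ to a leaf through the child that is not an ancestor of
  $\ell$. Every downward step uses the register of its upper node, so these
  $h+1$ links share no register. Lemma~\ref{lem:cut} completes the proof.
\end{proof}

In the second construction, the vector is kept in the state. It can then
carry information both into and out of each subtree, which doubles the
number of links.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(2)]
  Let $\cF$ consist of two trees with roots $\rho_1$ and $\rho_2$, and let
  $\Gamma=\{0,1\}^4$. Besides the output letters, there are letters
  $\mathsf n_x$ for the nodes $x$ and $\mathsf c_{a,a'}$ for
  $a,a'\in\{0,1\}$. These further letters form a clique. Moreover,
  $\mathsf n_x$ depends on the output letters of the leaves in the subtree
  of $x$. There are no other dependencies.

  The forest has fewer than $6\cdot2^h$ nodes and has $2^{h+1}$ leaves, so
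  $\TI\le2^{h+3}$. To get a fork of height $h$, label each node $x$ of depth
  less than $h$ by $\mathsf n_x$, and each node of depth $h$ by an output
  letter of the leaf below it. On the other hand, every set $D(a)$ is
  covered by $2^h+1$ cliques. Hence $2^\beta\le2^h+1<2^{h+1}$, and so
  $\beta=h$.

  The states are the vectors in $\{0,1\}^d$, and the transitions are
  \begin{align*}
    &\bigl(bz,\ \mathsf n_x,\
      \mathsf n_x\,\mathsf c_{a,a'}\,\mathsf o(x,(b,b',a,a')),\ zb'\bigr)\,,\\
    &\bigl(bz,\ \mathsf n_x,\ \mathsf n_{y_1}\cdots\mathsf n_{y_k},\ bz\bigr)\,,\\
    &\bigl(za,\ \mathsf c_{a,a'},\ \eps,\ a'z\bigr)
  \end{align*}
  for all bits $a,a',b,b'$, all $z\in\{0,1\}^{d-1}$, and all nodes $x$ with
  children $y_1,\dots,y_k$. Condition (P1) is immediate, and (P2) holds since
  the letters that are read form a clique. The size is $\Theta(2^d)$. Let
  $p=0^d$ and $u=\mathsf n_{\rho_1}\mathsf n_{\rho_2}$.

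  Consider a run from $(p,u)$ that ends in state $p$ with a full trace. The
  letters $\mathsf n_x$ and $\mathsf c_{a,a'}$ behave like a classical
  pushdown. So the run follows the depth-first tour of $\cF$, which
  \emph{visits} each node twice. On entering $x$, it uses $d$ transitions of
  the first kind, and the $j$-th of them changes bit $j$ of the vector from
  $b$ to $b'$. Then it treats the children of $x$. On leaving $x$, it removes
  the $d$ letters $\mathsf c_{a,a'}$ in reverse order. The letter written by
  the $j$-th transition changes bit $j$ of the vector from $a$ to $a'$.

  We take one register for each pair of consecutive visits; it holds the
  state between them. Let $E_x$ consist of the registers adjacent to the two
  visits of $x$. Let $\gamma_{x,j}$ list the $j$-th bits of the state before
  and after entering $x$ and before and after leaving $x$, where the first
  and the last state are $0^d$. Then the run above ends in $t(g)$ for some
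  $g$. Conversely, each valuation $g$ prescribes such a run, and no step of
  it is blocked. Indeed, the letters $\mathsf c_{a,a'}$ are independent of
  all output letters, and the output letters before $\mathsf n_x$ belong to
  leaves outside the subtree of $x$.

  Every segment of the tour is a link. Let $\ell$ be a leaf, and consider the
  $2h+2$ visits of its proper ancestors. Among the gaps between consecutive
  such visits, $h+1$ contain a visit of a leaf: the gap containing $\ell$,
  and the gaps containing the $h$ subtrees that branch off the path to
  $\ell$. Each of these gaps provides two links, one from either end to a
  leaf. One more link leads from the root above $\ell$ to a leaf of the other
  tree. These $2h+3$ links share no register, and Lemma~\ref{lem:cut}
  completes the proof.
\end{proof}

\section{Recurrent and Alternating Reachability}\label{sec:recurrent}

\subsection{Recurrent reachability}

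Fix a state $q$ and a closed NFA $\fB=(S,A,I,\delta,F)$ with $L=L(\fB)$. A
configuration is \emph{recurrent} if some infinite run from it visits
$\{q\}\times[L]$ infinitely often.

\begin{theorem}\label{thm:recurrent}
  For each $p\in Q$, the set $\{t\mid(p,t)\text{ is recurrent}\}$ is
  recognizable.

  More precisely, a closed NFA for it can be computed in time
  $\poly(\STI+\|\fP\|+\|\fB\|)$. The recurrent reachability problem is
  NP-complete and can be solved in time $\poly(\STI+n)$, where $n$ is the
  size of the input.
\end{theorem}

For classical pushdown systems, one looks for a state and a top letter that
can reproduce themselves \cite{BouEM97}. Here, several independent letters
may have to do so together.

\begin{definition}
  A \emph{lasso} at $r\in Q$ consists of mutually independent letters
  $a_1,\dots,a_k$ with $k\ge1$, words $u_i$ and $z_i$, and sequences of
  actions $\xi_i\neq\eps$ and $\eta_i$ such that
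  \[
    a_i\by{\xi_i}u_i\by{\eta_i}a_iz_i\ \text{ for all }i
    \qquad\text{and}\qquad
    r\by{\xi_1\cdots\xi_k}q\by{\eta_k\cdots\eta_1}r\,.
  \]
\end{definition}

By Lemma~\ref{lem:basic}, words and actions with different indices commute.
So, for each word $y$, a lasso gives an infinite run from
$(r,[a_1\cdots a_ky])$ that passes through the configurations
$(q,[u_1z_1^j\cdots u_kz_k^jy])$ for all $j\ge0$.

\begin{lemma}\label{lem:lasso}
  If $(p,t)$ is recurrent, then there are a lasso at some state $r$ and a
  word $y$ such that $(p,t)\vdash^*(r,[a_1\cdots a_ky])$ and
  $u_1z_1^j\cdots u_kz_k^jy\in L$ for all $j\ge0$.
\end{lemma}

\begin{proof}
  Take an infinite run $(p_0,w_0)\Rightarrow(p_1,w_1)\Rightarrow\cdots$ that
  witnesses recurrence. Step $n$ is the step leaving $(p_n,w_n)$. After
  dropping a prefix of the run, every letter that is read at all is read
  infinitely often.

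  \emph{Threads.} Among the twin classes of the letters that are read, let
  $T_1,\dots,T_k$ be those for which $D(T_i)$ is maximal under inclusion. By
  (P1) and maximality, a step that writes a letter from $T_i$ reads a letter
  from $T_i$.

  We show $T_i\parallel T_j$ for $i\neq j$. Otherwise, $T_i\cup T_j$ is a
  clique. Split the projection of $w_n$ to this clique into maximal blocks of
  letters from one class. A step either leaves the projection unchanged or
  replaces its first letter by a word over the same class. So the number of
  blocks never increases, and it decreases between a step reading from $T_i$
  and a later step reading from $T_j$. This contradicts the fact that both
  classes are read infinitely often.

  Hence the sets $A_i=\{b\mid D(b)\subseteq D(T_i)\}$ are mutually
  independent. Each action of the run reads and writes letters from a single
  set $A_i$, and we then call it an \emph{$i$-action}.

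  \emph{Stairs.} Fix $i$, and let $H(n)$ be the number of letters from $T_i$
  in $w_n$. Call $n$ a \emph{stair} for $i$ if step $n$ reads a letter from
  $T_i$ and $H(n')\ge H(n)$ for all $n'\ge n$. There are arbitrarily late
  stairs. Indeed, given $n_0$, choose $n_1\ge n_0$ with $H(n_1)$ minimal, and
  take the first step from $n_1$ on that reads from $T_i$.

  Suppose the stair $n$ reads $a$. Since $a$ depends on all letters of $A_i$,
  the projection of $w_n$ to $A_i$ has the form $ax$. By induction, all later
  projections have the form $x'x$, where $x'$ results from the word $a$ by the
  $i$-actions performed since time $n$. This holds because $x'$ contains a
  letter from $T_i$, as $n$ is a stair, and this letter prevents any
  $i$-action from applying inside $x$. Whenever a letter from $T_i$ is read,
  it is the first letter of $x'$.

  For each $i$, choose a letter $a_i$ that is read at infinitely many stairs
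  for $i$. Choose such stairs $\sigma_{i,m}$, and times $\theta_m$ at which
  the run is in $\{q\}\times L$, with $\sigma_{i,m}<\theta_m<\sigma_{i,m+1}$
  for all $i$ and all $m\ge1$. Let $\xi_{i,m}$ be the sequence of $i$-actions
  in the steps from $[\sigma_{i,m},\theta_m)$, and let $\eta_{i,m}$ be that
  for $[\theta_m,\sigma_{i,m+1})$. By the previous paragraph, there are words
  over $A_i$ with
  \[
    a_i\by{\xi_{i,m}}u_{i,m}\by{\eta_{i,m}}a_iz_{i,m}\,.
  \]

  \emph{Reordering.} By Lemma~\ref{lem:basic}(iii), we can reorder the actions
  between $\theta_m$ and $\theta_{m+1}$ into
  $\eta_{k,m}\cdots\eta_{1,m}\,\xi_{1,m+1}\cdots\xi_{k,m+1}$. Similarly, we
  reorder those before $\theta_1$ so that they end with
  $\xi_{1,1}\cdots\xi_{k,1}$. The configurations at the times $\theta_m$ do
  not change.

  Consider the configuration just before $\xi_{1,m}$ in the new run. Each
  $\xi_{i,m}$ starts by reading $a_i$ and could be performed first. So this
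  configuration has the form $(r_m,[a_1\cdots a_ky_m])$. It follows that
  \[
    u_{1,m}\cdots u_{k,m}\,y_m\in L\qquad\text{and}\qquad
    y_{m+1}\sim z_{1,m}\cdots z_{k,m}\,y_m\,.
  \]
  The syntactic congruence $\equiv$ of $L$ has finite index, and it contains
  $\sim$ since $L$ is closed. Choose $m<m'$ with $r_m=r_{m'}$ and
  $y_m\equiv y_{m'}$. We set $r=r_m$, $y=y_m$, $u_i=u_{i,m}$,
  $\xi_i=\xi_{i,m}$,
  \[
    \eta_i=\eta_{i,m}\,(\xi_{i,m+1}\eta_{i,m+1})\cdots
    (\xi_{i,m'-1}\eta_{i,m'-1})\,,\quad\text{and}\quad
    z_i=z_{i,m'-1}\cdots z_{i,m}\,.
  \]
  By Lemma~\ref{lem:basic}(iii), this is a lasso. With $z=z_1\cdots z_k$, we
  have $zy\sim y_{m'}\equiv y$. Hence $u_1\cdots u_kz^jy\in L$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
  We construct, for each $r\in Q$, an NFA $\fH_r$ that guesses a lasso at $r$
  one letter $a_i$ at a time. A tuple $(a,o,\bar o,o',\bar o',s,s')$ from
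  $A\times Q^4\times S^2$ is \emph{good} if there are words $u,z$ and a state
  $f\in S$ such that
  \[
    (o,a)\Rightarrow^+(\bar o,u)\,,\qquad
    (\bar o',u)\Rightarrow^*(o',az)\,,
  \]
  and $\fB$ has paths $s\by{u}f$, $f\by{z}f$, and $f\by{z}s'$. Goodness can be
  decided within the claimed time. For each $f$, the admissible words $az$
  form a regular language with an NFA of polynomial size.
  Proposition~\ref{prop:backwards} and a product with $\fB$ give an NFA for
  the admissible words $u$. Lemma~\ref{lem:summaries} then tells whether one
  of them lies in $L(\task{o'',w,\bar o,A})$ for some $(o,a,w,o'')\in\Delta$.

  The states of $\fH_r$ are the tuples
  $(o,o',s,Z,b)\in Q^2\times S\times\cZ\times\{0,1\}$. The states
  $(r,r,s,A,0)$ with $s\in I$ are initial, and the states $(q,q,s,Z,1)$ with
  $s\in F$ are final. From $(o,o',s,Z,b)$, a letter $a$ leads to
  \begin{itemize}
  \item $(o,o',s',Z\setminus D(a),b)$ if $(s,a,s')\in\delta$, and
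  \item $(\bar o,\bar o',s',Z\setminus D(a),1)$ if $a\in Z$ and
    $(a,o,\bar o,o',\bar o',s,s')$ is good.
  \end{itemize}

  First, suppose $\fH_r$ accepts $v=v_0a_1v_1\cdots a_kv_k$, where the $a_i$
  are the letters read by transitions of the second kind. Then $k\ge1$, and
  each $a_i$ is independent of all letters before it. So
  $v\sim a_1\cdots a_ky$ with $y=v_0\cdots v_k$. The witnesses of the $k$ good
  tuples form a lasso at $r$, and for all $j\ge1$,
  \begin{equation}\label{eq:pumped}
    u_1z_1^j\cdots u_kz_k^j\,y\ \sim\
    v_0\,u_1z_1^j\,v_1\cdots u_kz_k^j\,v_k\ \in\ L\,.
  \end{equation}
  Hence $(r,[v])$ is recurrent.

  Conversely, take a lasso and a word $y$ as in Lemma~\ref{lem:lasso}, and let
  $v$ be any word with $v\sim a_1\cdots a_ky$. We show that $\fH_r$ accepts
  $v$. After renumbering the $a_i$, we can write $v=v_0a_1v_1\cdots a_kv_k$
  with each $a_i$ independent of all letters before it and with
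  $v_0\cdots v_k\sim y$. Then \eqref{eq:pumped} holds for all $j$.

  Choose $\omega\ge1$ such that each $z_i^\omega$ induces an idempotent
  relation on $S$. Fix an accepting path of $\fB$ for the right-hand word in
  \eqref{eq:pumped} with $j=\omega(|S|+2)$. Suppose it reads $u_iz_i^j$ from
  $s$ to $s'$. Some state $f$ occurs at two of the $|S|+1$ boundaries between
  consecutive factors $z_i^\omega$. By idempotence, there are paths
  \[
    s\by{u_iz_i^\omega}f\,,\qquad f\by{z_i^{2\omega}}f\,,\qquad
    f\by{z_i^{2\omega}}s'\,.
  \]
  The sequences $(\xi_i\eta_i)^\omega\xi_i$ and
  $\eta_i(\xi_i\eta_i)^{\omega-1}$ form a lasso at $r$ again, by
  Lemma~\ref{lem:basic}(iii). Its words are $u_iz_i^\omega$ and
  $z_i^{2\omega}$. This lasso provides the good tuples for an accepting path
  of $\fH_r$ on $v$.

  Together with Lemmas~\ref{lem:lasso} and~\ref{lem:basic}(i), we have shown
  that $(p,[u])$ is recurrent iff $(p,u)\Rightarrow^*(r,v)$ for some $r\in Q$
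  and $v\in L(\fH_r)$. So we apply Proposition~\ref{prop:backwards} to each
  $\fH_r$ and take the union. The resulting NFA is closed since recurrence
  depends only on $[u]$. Intersecting it with $\fC$ solves the recurrent
  reachability problem.

  A positive instance is witnessed by one derivation tree for $v$, one path of
  $\fH_r$, and two derivation trees for each of at most $|A|$ good tuples. The
  sets on the path of $\fH_r$ form a chain. By Lemma~\ref{lem:chain}, these
  witnesses thus use $O(|A|^2)$ sets in total. We guess these sets and
  restrict all constructions to them, which shows membership in NP. Hardness
  is part of Theorem~\ref{thm:decision}.
\end{proof}

\subsection{Alternating reachability}

Let the states of a tPDS be divided into existential and universal ones, and
let $C$ be a set of target configurations. The \emph{winning} configurations
form the least set that contains $C$, every existential configuration with a
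winning successor, and every universal configuration all of whose successors
are winning. For classical pushdown systems and regular $C$, this set is
regular \cite{BouEM97}. This does not extend to tPDS, since the target can
force two independent components to move in lockstep. The argument is in the
spirit of Esparza and Kiehn's treatment of basic parallel processes
\cite{EspK95}.

\begin{proposition}\label{prop:alternating}
  There is a tPDS over the dependence alphabet with
  $D=\{a,b\}^2\cup\{c,d\}^2$ whose set of winning configurations is
  undecidable. All its states are universal, and the target is given by a set
  of states.
\end{proposition}

\begin{proof}
  Fix a deterministic two-counter machine for which it is undecidable whether
  it halts from the counter values $(n,0)$ \cite{Min61}. We describe it by a
  set of edges, each labeled by an increment, a decrement, or a zero test of
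  one counter. We add a dummy edge $e_0$ from a fresh location to the initial
  location.

  For $i\in\{1,2\}$, component $i$ stores counter $i$, as $a^nb$ and as
  $c^nd$, respectively. Its states are the pairs $(e,m)$ of an edge and a
  number modulo $3$. It can move from $(e,m)$ to $(e',m+1)$ whenever $e'$
  starts where $e$ ends. If $e'$ concerns counter $i$, the component has to
  perform the operation of $e'$; otherwise it leaves its pushdown unchanged.

  Let $\fP$ be the asynchronous product: its states are pairs of component
  states, and each transition is a move of one component. Then (P1) and (P2)
  hold. The target consists of all states except those of the forms
  $((e,m),(e,m))$ and $((e',m+1),(e,m))$.

  Start in the state $((e_0,0),(e_0,0))$ with the trace $[a^nbd]$. A run that
  avoids the target alternates between the two components, and the second one
  always repeats the edge just taken by the first. So there is an infinite
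  such run iff the machine does not halt. Since all states are universal and
  each configuration has finitely many successors, K\"onig's lemma shows that
  the initial configuration is winning iff the machine halts.
\end{proof}

\section{Conclusion}

Forwards and backwards reachability in trace-pushdown systems have different
costs. Backwards, the dependence alphabet contributes the factor $\STI$ and
nothing else. Forwards, and for the whole reachability relation, it also
enters the exponent, but only through its fork height, which is at most
logarithmic in the twin index. The grammar behind these bounds also shows that
reachability and recurrent reachability are NP-complete and fixed-parameter
tractable. Alternating reachability, in contrast, is undecidable.

We determined the optimal exponent as a function of the fork height
$\beta\ge1$ and, up to twin extensions, for each dependence alphabet when the
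number of states is bounded. For an individual dependence alphabet and
unboundedly many states, we only know that it lies between $\beta+1$ and
$2\beta+3$. We also do not know whether the factor $2^{O(\TI)}$ in
Theorem~\ref{thm:transducer} can be replaced by a polynomial in $\STI$.

\end{document}
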